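\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ib}{\operatorname{ib}}
\newcommand{\arf}{\operatorname{arf}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\mr}{\operatorname{mr}}

\title{Near-optimal edge partitioning via reservoir sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dividing the edges of a graph into $k$ parts of almost equal size so that an average vertex meets few parts. Yakunin, Kupavskii, Sushin and Moiseev determined the worst-case value of this average replication factor. It is the optimal average rank of a balanced intersecting system when $k$ is constant, and $(1+o(1))\sqrt k$ when $k$ grows slowly with the number $n$ of vertices.

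We give a simpler proof of these theorems. One lemma, proved by reservoir sampling, makes any intersecting system balanced at an explicit cost. It replaces both the iterated construction and the compactness argument of the original proof. A second-moment count replaces the large-deviation estimate, and weakens the hypothesis $k^4\log k=o(n)$ to $k^4=o(n)$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph\footnote{Graphs may be directed and may have loops. Two edges have the same endpoints only if each is the reverse of the other.} with $n$ vertices and $m\ge1$ edges. A \emph{partition} of $G$ into $k$ parts is a map $f:E\to\{1,\dots,k\}$. It is judged by two quantities.

\begin{definition}[Metrics of a partition]
Write $E(v)$ for the set of edges at a vertex $v$. The \emph{imbalance} and the \emph{average replication factor} of $f$ are
\[
\ib(f)=\frac km\max_x|f^{-1}(x)|,
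\qquad
\arf(f)=\frac1n\sum_{v\in V}|f(E(v))|.
\]
\end{definition}

In frameworks such as PowerGraph~\cite{PowerGraph}, a part is a machine, and each machine keeps a copy of every vertex that its edges touch. So $\ib(f)$ describes the load of the busiest machine, and $\arf(f)$ is the number of copies per vertex. The aim is to make $\arf(f)$ small while $\ib(f)$ stays close to $1$.

A common method gives each vertex a random member of an intersecting family, and sends each edge to an element shared by its two ends. Yakunin, Kupavskii, Sushin and Moiseev~\cite{YKSM} isolated the structure that this method needs, the \emph{balanced intersecting system} (BIS). They proved that the method is asymptotically optimal in the worst case.

\subsection{Main results}

We reprove the three main theorems of~\cite[Section~1.1]{YKSM}. Here $\ar(k)$ is the least average rank of a BIS on $k$ elements, defined in Subsection~\ref{ss-def}. The first theorem treats a constant number of parts.

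\begin{theorem}\label{t-fixed}
Fix $k$, and let $n,m\to\infty$.
\begin{enumerate}
\item Every graph with $n$ vertices and $m$ edges admits a partition with
\[
\arf(f)\le\ar(k)+o(1),\qquad \ib(f)\le1+o(1).
\]
\item Let $\varepsilon>0$ and $\alpha(n)\to0$. For large $n$, no partition of $K_n$ satisfies both
\[
\arf(f)\le\ar(k)-\varepsilon+\alpha(n),\qquad \ib(f)\le1+\alpha(n).
\]
\end{enumerate}
\end{theorem}

The second gives the growth of $\ar(k)$, and the third lets $k$ grow with the graph.

\begin{theorem}\label{t-rank}
As $k\to\infty$, we have $\ar(k)=(1+o(1))\sqrt k$.
\end{theorem}

\begin{theorem}\label{t-growing}
Let $n,m,k\to\infty$ with $k^4=o(n)$ and $k^2=o(m)$.
\begin{enumerate}
\item Every graph with $n$ vertices and $m$ edges admits a partition with
\[
\arf(f)\le\ar(k)+o(1)=(1+o(1))\sqrt k,\qquad \ib(f)\le1+o(1/k).
\]
\item Let $\varepsilon>0$ and $\alpha(n)\to0$. For large $n$, no partition of $K_n$ satisfies both
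\[
\arf(f)\le\sqrt k\,(1-\varepsilon+\alpha(n)),\qquad \ib(f)\le1+\alpha(n).
\]
\item Every partition of $K_n$ with $\ib(f)\le1+o(1/k)$ has $\arf(f)\ge\ar(k)-o(1)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t-growing} is somewhat stronger than the original. That version assumes $k^4\log k=o(n)$, has $1+\alpha(n)/k$ as the imbalance bound in part~2, and does not contain part~3.

The simplification comes from two changes.
\begin{itemize}
\item In~\cite{YKSM}, Theorem~\ref{t-rank} is proved by iterating a two-stage construction that enlarges a BIS, and Theorem~\ref{t-fixed}(2) by a separate compactness argument. Here each follows from one application of Lemma~\ref{l-balance}, whose proof is a telescoping product.
\item In~\cite{YKSM}, partitions are obtained by treating heavy and light vertices differently and applying Janson's inequality for dependency graphs~\cite{Janson}. Here all edges follow one rule, and the inequalities of Markov and Chebyshev suffice.
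\end{itemize}
We use no result of~\cite{YKSM}. Beyond textbook facts, we need only that the ratio of consecutive primes tends to $1$, which follows from the prime number theorem.

\subsection{Notation}

We put $[k]=\{1,\dots,k\}$ and $d(v)=|E(v)|$, so that $\sum_v d(v)\le2m$. The indicator of a condition $B$ is $\I[B]$. The complete graph $K_n$ is undirected and has no loops.

\subsection{Balanced intersecting systems}\label{ss-def}

It is convenient to describe systems by random variables.

\begin{definition}[Intersecting system]
An \emph{intersecting system} on $k$ elements is a random triple $S=(F,F',X)$ in which $F,F'$ are independent, identically distributed subsets of $[k]$ and $X\in F\cap F'$. Put
\[
A_x=\bP[X=x],\qquad \ib(S)=k\max_x A_x,\qquad \ar(S)=\E|F|.
\]
The system is \emph{balanced}, or a \emph{BIS}, if $X$ is uniform on $[k]$. The minimum of the \emph{average rank} $\ar(S)$ over all BISs on $k$ elements is denoted by $\ar(k)$.
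\end{definition}

This agrees with the definition in~\cite{YKSM}. There a system consists of sets $F_i$, a probability vector $w$, and probability vectors $(s_{ijx})_x$ supported on $F_i\cap F_j$. Drawing $i,j$ independently from $w$, and then $X$ from $(s_{ijx})_x$, gives a triple $(F_i,F_j,X)$. Conversely, list the values $F_i$ that $F$ takes with positive probability, and set
\[
w_i=\bP[F=F_i],\qquad s_{ijx}=\bP[X=x\mid F=F_i,\ F'=F_j].
\]
Both translations preserve the numbers $A_x$ and the average rank. Clearly $1\le\ar(k)\le k$.

\subsection{Structure of the paper}

Section~\ref{s-results} states the ingredients, and Section~\ref{s-related} discusses their origins. They are proved in Sections~\ref{s-algo}--\ref{s-rank}, which can be read in any order. Section~\ref{s-main} deduces the main theorems, and Section~\ref{s-final} concludes.

\section{Our results}\label{s-results}

\subsection{Upper bounds on partitioning}

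We run the sampling procedure of~\cite{YKSM} after cutting each vertex into pieces of small degree.

\begin{definition}[Splitting algorithm]\label{d-algo}
\leavevmode\\
\textbf{Input:} a graph $G$, a BIS $(F,F',X)$ on $k$ elements, and an integer $D\ge1$.\\
\textbf{Output:} a partition $f:E\to[k]$.
\begin{enumerate}
\item Divide each $E(v)$ into $\lceil d(v)/D\rceil$ \emph{pieces} of at most $D$ edges. Every edge $e$ then lies in two pieces $c(e)$ and $c'(e)$, one at each end, named in any fixed order.\footnote{A loop gets a private dummy piece as its second end. A dummy piece draws a set in step~2, but it belongs to no vertex and is left out when we count pieces or sum over them.}
\item For each piece $c$, draw an independent copy $F_c$ of $F$.
\item Given these sets, draw the values $f(e)$ independently, using the conditional law of $X$ given $F=F_{c(e)}$ and $F'=F_{c'(e)}$.
\end{enumerate}
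\end{definition}

\begin{theorem}\label{t-algo}
Let $r$ be the average rank of the input BIS, and put $N=n+2m/D$. With probability at least $1/2$, the output satisfies
\[
\arf(f)\le\frac{rN+k\sqrt N}{n},
\qquad
(\ib(f)-1)^2\le\frac{8k(k+rD)}{m}.
\]
\end{theorem}

\subsection{Lower bounds}

In the other direction, a partition of a complete graph gives a system.

\begin{theorem}\label{t-clique}
For every partition $f$ of $K_n$ into $k$ parts, where $n\ge2$, there is an intersecting system $S$ on $k$ elements with $\ar(S)=\arf(f)$ and $\ib(S)=\ib(f)$.
\end{theorem}

\subsection{Rank of BIS}

We need one lower bound and one example.

\begin{lemma}\label{l-lower}
Every intersecting system $S$ on $k$ elements has $\ar(S)\ge\sqrt{k/\ib(S)}$.
\end{lemma}

\begin{lemma}\label{l-plane}
For every prime power $q$, there is a BIS on $q(q+1)$ elements whose sets all have size $q+1$.
\end{lemma}

The main new ingredient says that imbalance can always be exchanged for rank.

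\begin{lemma}[Balancing lemma]\label{l-balance}
Every intersecting system $S$ on $k$ elements satisfies
\[
\ar(k)\le\ar(S)+\sqrt{k(\ib(S)-1)}.
\]
\end{lemma}

Applied to the example of Lemma~\ref{l-plane} with some unused elements added, this bounds $\ar(k)$ from above. Applied to the system of Theorem~\ref{t-clique}, it bounds $\arf(f)$ from below.

\section{Related work}\label{s-related}

\subsection{Edge partition algorithms}

\textbf{Constraint-based algorithms.}
Grid and torus constructions give replication factors of about $2\sqrt k$ and $1.5\sqrt k$~\cite{Jain}. Finite planes give about $\sqrt k$ for special values of $k$~\cite{Qu,Kruglov}, and Lemma~\ref{l-plane} is this standard example. Kruglov et al.~\cite{Kruglov} also bound $\arf(f)$ from below on complete graphs, in terms of the smallest part.

The closest work is~\cite{YKSM}. We take from it the notion of a BIS, steps~2 and~3 of the algorithm, the system attached to a partition of $K_n$, and the inequality $A_x\le\bP[x\in F]^2$. The plan of extending a nearby plane also comes from there.

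\textbf{Other techniques.}
Splitting vertices of large degree is a familiar load-balancing device; see, for example,~\cite{Raval}. A variance estimate appears in~\cite[Section~4.1]{YKSM} for the purpose of derandomization, but it would give Theorem~\ref{t-growing}(1) only for $k^5=o(n)$. We save a factor of order $\sqrt k$ twice: an extra piece costs $r$ where a heavy vertex costs $k$, and two adjacent edges get the same part with probability at most $r/k$.

The telescoping product in Lemma~\ref{l-balance} is that of weighted reservoir sampling~\cite{Chao}. Its unweighted form underlies jump consistent hashing~\cite{LV}. We use it with each coin replaced by two coins, one for each end of an edge.

\subsection{Intersecting families}

Ellis, Kalai and Narayanan~\cite{EKN} raised the problem of finding transitively symmetric intersecting families with sets of size $(1+o(1))\sqrt k$ for every $k$. Our systems need not be symmetric, so they do not address that problem. Hall, Horsley and Stinson~\cite{HHS} find the asymptotics of a related storage problem by passing to a nearby affine plane. Their problem has no balance constraint, so the surplus machines can stay idle.

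\section{The algorithm}\label{s-algo}

We prove Theorem~\ref{t-algo}. By construction, $(F_{c(e)},F_{c'(e)},f(e))$ has the law of $(F,F',X)$. In particular, $f(e)$ is uniform on $[k]$ and belongs to the sets of both pieces containing $e$.

\textbf{The replication factor.}
We have $n\arf(f)\le\sum_c|F_c|$. This sum has at most $N$ terms, which are independent, lie in $[0,k]$ and have mean $r$. Its variance is therefore at most $Nk^2/4$. By Chebyshev's inequality, it exceeds $rN+k\sqrt N$ with probability at most $1/4$.

\textbf{The imbalance.}
Consider the following quantity, where the second sum runs over ordered pairs of edges:
\[
Z=\sum_{x\in[k]}\Bigl(|f^{-1}(x)|-\frac mk\Bigr)^2
=\sum_{e,e'}\Bigl(\I[f(e)=f(e')]-\frac1k\Bigr).
\]
Fix $e$. If $e'$ shares no piece with $e$, then $f(e)$ and $f(e')$ are independent, and the term has mean zero. At most two edges $e'$ share both pieces with $e$, and each contributes at most $1$.

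At most $2D$ edges $e'$ share exactly one piece with $e$. For such an edge, let $c$ be its other piece. Then $f(e')\in F_c$, and $F_c$ is independent of the uniform element $f(e)$. Hence
\[
\bP[f(e)=f(e')]\le\bP[f(e)\in F_c]=r/k.
\]

It follows that $\E Z\le2m(1+rD/k)$. By Markov's inequality, $Z$ exceeds $8m(1+rD/k)$ with probability at most $1/4$. Since $(\ib(f)-1)^2\le k^2Z/m^2$, both bounds of the theorem hold with probability at least $1/2$. \qed

\section{Lower bounds}\label{s-lower}

We prove Theorem~\ref{t-clique}. Choose vertices $u,v$ of $K_n$ independently and uniformly. Let $e=uv$ if $u\ne v$, and otherwise let $e$ be a uniformly random edge at $u$. In both cases $e\in E(u)\cap E(v)$, so
\[
S=\bigl(f(E(u)),\ f(E(v)),\ f(e)\bigr)
\]
is an intersecting system. Its average rank is $\E|f(E(u))|=\arf(f)$. By symmetry, $e$ is a uniformly random edge of $K_n$. Thus $A_x=|f^{-1}(x)|/\binom n2$, and $\ib(S)=\ib(f)$. \qed

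\section{Rank of BIS}\label{s-rank}

Given a system $S=(F,F',X)$, write $M=\max_xA_x=\ib(S)/k$.

\subsection{Lower bound}

\begin{proof}[Proof of Lemma~\ref{l-lower}]
We have $A_x\le\bP[x\in F\cap F']=\bP[x\in F]^2$. Therefore
\[
\ar(S)=\sum_x\bP[x\in F]\ge\sum_x\sqrt{A_x}\ge\sum_x\frac{A_x}{\sqrt M}=\sqrt{\frac{k}{\ib(S)}}.
\qedhere
\]
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Lemma~\ref{l-plane}]
The elements are the $q(q+1)$ lines of the affine plane $\mathbb F_q^2$. Choose two points independently and uniformly. Let $F$ and $F'$ be the sets of lines through them, so each has size $q+1$. Choose $X$ uniformly from the nonempty set $F\cap F'$. Invertible affine maps preserve the law of $X$ and act transitively on lines, so $X$ is uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-balance}]
Let $b_x=M-A_x\ge0$ be the deficit of $x$, and put $T_x=1+b_1+\dots+b_x$. Then $T_0=1$ and $T_k=kM=\ib(S)$.

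Let $R$ be a random set containing each $x\in[k]$ independently with probability $\sqrt{b_x/T_x}$, and let $R'$ be a copy of it, with $R$, $R'$ and $S$ independent. Put
\[
Y=\begin{cases}
\max(R\cap R'),&\text{if }R\cap R'\ne\varnothing,\\
X,&\text{otherwise.}
\end{cases}
\]
Then $(F\cup R,\,F'\cup R',\,Y)$ is an intersecting system. The events $y\notin R\cap R'$ are independent, with probabilities $1-b_y/T_y=T_{y-1}/T_y$. So for every $x$,
\[
\bP[Y=x]
=\frac{b_x}{T_x}\prod_{y=x+1}^k\frac{T_{y-1}}{T_y}
+A_x\prod_{y=1}^k\frac{T_{y-1}}{T_y}
=\frac{b_x+A_x}{T_k}=\frac1k,
\]
and the new system is balanced. As $T_x\ge1$, the Cauchy--Schwarz inequality shows that the average rank has grown by at most
\[
\E|R|\le\sum_x\sqrt{b_x}\le\sqrt{k\sum_xb_x}=\sqrt{k(\ib(S)-1)}.
\qedhere
\]
\end{proof}

\begin{remark}[Maximum rank]
The main theorems concern only the average rank. However, a similar step recovers the bound in~\cite{YKSM} on $\mr(k)$, the least possible size of the largest set in a BIS on $k$ elements. As in that paper, each set receives one element from a new block.

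Take a BIS on $j$ elements and a block of $b$ new elements, where $b(b-1)\le j$. Add an independent uniform element of the block to each of $F$ and $F'$. If the two coincide, replace $X$ by this element with probability $b^2/(j+b)\le1$. Each new element is then selected with probability $1/(j+b)$, and the old elements share the rest equally. Thus $\mr(j+b)\le\mr(j)+1$.

Two such steps lead from $s(s+1)$ elements to any number up to $(s+1)(s+2)$. Starting from Lemma~\ref{l-plane}, we get $\mr(k)\le2t-q+1$ whenever $q$ is a prime power, $t$ is a positive integer and $q(q+1)\le k\le t(t+1)$. With the best $q$ and $t$, this is $(1+o(1))\sqrt k$.
\end{remark}

\section{Proofs of main theorems}\label{s-main}

\begin{itemize}
\item \textbf{Theorem~\ref{t-rank}.}
Lemma~\ref{l-lower} gives $\ar(k)\ge\sqrt k$. For the upper bound, let $q$ be the largest prime with $q(q+1)\le k$. The ratio of consecutive primes tends to $1$, so $q=(1+o(1))\sqrt k$. Regard the system of Lemma~\ref{l-plane} as a system on $[k]$ that leaves some elements unused. Its imbalance is $k/(q(q+1))=1+o(1)$, so Lemma~\ref{l-balance} gives
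\[
\ar(k)\le q+1+o(\sqrt k)=(1+o(1))\sqrt k.
\]

\item \textbf{Theorems~\ref{t-fixed} and~\ref{t-growing}, lower bounds.}
By Theorem~\ref{t-clique} and Lemmas~\ref{l-balance} and~\ref{l-lower}, every partition of $K_n$ satisfies
\[
\arf(f)\ge\ar(k)-\sqrt{k(\ib(f)-1)}
\qquad\text{and}\qquad
\arf(f)\ge\sqrt{k/\ib(f)}.
\]
The first inequality gives Theorems~\ref{t-fixed}(2) and~\ref{t-growing}(3). The second gives Theorem~\ref{t-growing}(2).

\item \textbf{Theorems~\ref{t-fixed} and~\ref{t-growing}, upper bounds.}
In both theorems we have $k^2=o(m)$ and $\eta:=k^2/\sqrt n\to0$. Assume $\eta\le1$. Put $r=\ar(k)$, so that $r^2=O(k)$ by Theorem~\ref{t-rank}.

If $2m<n$, divide the edges as evenly as possible. Then $\arf(f)\le2m/n<r$ and $\ib(f)\le1+k/m=1+o(1/k)$.

If $2m\ge n$, apply Theorem~\ref{t-algo} with a BIS of average rank $r$ and with
\[
D=\Bigl\lceil\frac{2mr}{\eta n}\Bigr\rceil\le\frac{4mr}{\eta n}.
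\]
Then $N\le(1+\eta/r)n\le2n$, and we obtain a partition with
\begin{gather*}
\arf(f)\le r+\eta+k\sqrt{2/n}\le r+3\eta,\\
k^2(\ib(f)-1)^2\le\frac{8k^4}{m}+\frac{32k^3r^2}{\eta n}
\le16\eta^2+\frac{32\eta r^2}{k}=O(\eta).
\end{gather*}
Thus $\arf(f)\le\ar(k)+o(1)$ and $\ib(f)\le1+o(1/k)$, uniformly over all graphs with $n$ vertices and $m$ edges. \qed
\end{itemize}

\section{Conclusion}\label{s-final}

\subsection{Practical insights}

The BIS built for Theorem~\ref{t-rank} has a short description. The first $q(q+1)$ parts are the lines of $\mathbb F_q^2$. Each piece picks a random point, and joins each later part $x$ independently with probability $1/\sqrt x$. An edge goes to the last part joined by both of its pieces. If there is none, it goes to a random line through their two points.

This takes $O(n+mk)$ time, counting each random choice as one step. The calculation in Section~\ref{s-main} applies to any BIS with $r^2=O(k)$, so this algorithm attains the bound $(1+o(1))\sqrt k$ of Theorem~\ref{t-growing} with probability at least $1/2$.

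\subsection{Theoretical insights}

It is asked in~\cite{YKSM} what changes if the requirement $\ib(f)=1+o(1/k)$ is relaxed to $\ib(f)=1+o(1)$. By Theorem~\ref{t-growing}, the worst-case replication factor is still $(1+o(1))\sqrt k$ in this range of $k$.

That paper also has supplementary results that we have not reproved. They include lower bounds for jumbled graphs, deterministic and distributed implementations, a construction with at most $k$ distinct sets, and a comparison with regular families. Its question whether $\mr(k)\le\sqrt k+O(1)$ is not settled by our argument, whose error term still depends on the gaps between prime powers.

\end{document}
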